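\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Root multiplicities in rank two]{A positive formula for the root multiplicities of rank two Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $r_1,r_2$ be positive integers with $r_1r_2\ge 4$, and let $\mathfrak g$ be the complex Kac--Moody algebra with Cartan matrix
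$$\begin{pmatrix}2&-r_1\\-r_2&2\end{pmatrix}.$$
It is affine if $r_1r_2=4$ and hyperbolic otherwise. We denote its simple roots by $\alpha_1,\alpha_2$, write $(a,b)$ for $a\alpha_1+b\alpha_2$, and let $\mult(a,b)$ be the dimension of the corresponding root space. Real roots have multiplicity one. The multiplicities of imaginary roots are known in affine type, but in indefinite type they are the subject of a long-standing problem; see \cite{K} and the survey \cite{CFL}.

\begin{problem}\label{prob}
For a Kac--Moody algebra of indefinite type, describe the multiplicity of every imaginary root as the number of elements of an explicit combinatorial set.
\end{problem}

We solve this problem for all algebras of rank two, symmetric or not. The objects are binary necklaces, and the only condition on them compares the lengths of neighboring runs. Put
\begin{equation}\label{xi}
\xi_1=\frac{r_1r_2+\sqrt{r_1r_2(r_1r_2-4)}}{2r_2},\qquad
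\xi_2=\frac{r_1r_2+\sqrt{r_1r_2(r_1r_2-4)}}{2r_1}.
\end{equation}

\begin{theorem}\label{introthm}
The multiplicity of a positive imaginary root $(a,b)$ is the number of aperiodic necklaces with $a$ letters $\mathtt 1$ and $b$ letters $\mathtt 2$ in which, for $i=1,2$, each run of the letter $i$ is at most $\xi_i$ times as long as the run before it.
\end{theorem}

Without the condition on runs, the count is Witt's formula for the free Lie algebra on two generators. So the condition accounts for the entire effect of the Serre relations on the imaginary roots. We also give an explicit action of the Weyl group on these necklaces. As far as we know, Theorem~\ref{introthm} is the first formula of this kind that covers all imaginary roots of an indefinite Kac--Moody algebra. In rank three and higher, we leave Problem~\ref{prob} open.

The strategy resembles that of the proof by Lee and Schiffler \cite{LS} of Kontsevich's positivity conjecture for $r_1=r_2$. They count configurations subject to slope conditions on a maximal Dyck path. They first relax the conditions, and then control the unwanted configurations by showing that the substitution which reproduces the path carries one family of them to the next. Here the substitution is a simple reflection, and the unwanted configurations are chains of runs that grow too fast. These chains are the partitions in the $(k,\ell)$-Euler theorem of Bousquet-M\'elou and Eriksson \cite{BME}. The first identities in Lemmas~\ref{lemrec} and \ref{lemeval} below are due to them, and so is the device of reflecting every second part of a partition. We need a refinement by the parity of the number of parts, and this is what produces the alternating sum over the Weyl group. Our use of inclusion--exclusion is in the spirit of the cluster method of Goulden and Jackson \cite{GJ}.

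Hyperbolic algebras of rank two were first studied by Lepowsky and Moody \cite{LM} and by Feingold \cite{F}. Their multiplicities can be computed from Peterson's recursion \cite[Chapter 11]{K}, or from the alternating sums of Berman and Moody \cite{BM} and of Kang and Melville \cite{KM}. Kang, Lee and Lee \cite{KLL} expressed them as sums over Dyck paths with signed contributions. Positive descriptions exist in terms of standard Lyndon words \cite{LR} and of stable components of nilpotent varieties \cite{BKT}, but they do not say explicitly which words or components occur. The closest earlier work is that of Tingley \cite{T}, who treats $r_1=r_2$ and coprime $a,b$. He bounds $\mult(a,b)$ from above by the number of Dyck paths whose consecutive runs satisfy the inequalities of Theorem~\ref{introthm}. He then improves the bound by further inequalities, but it remains inexact in general. Corollary~\ref{cordyck} shows that his first bound becomes an equality once the last run of the path is also compared with the first.

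\section{Main Result}

Throughout the paper, $i$ and $j$ denote indices with $\{i,j\}=\{1,2\}$. The Weyl group $W$ is the infinite dihedral group generated by the reflections $\sigma_1,\sigma_2$. For $v=(v_1,v_2)\in\ZZ^2$, the reflection $\sigma_i$ keeps $v_j$ and replaces $v_i$ by $r_iv_j-v_i$. A direct computation from (\ref{xi}) gives
\begin{equation}\label{xirel}
\xi_i+\frac1{\xi_j}=r_i\qquad\text{and}\qquad \xi_1\xi_2\ge 1.
\end{equation}
The first of these implies that, for every integer $u$,
\begin{equation}\label{floor}
\lfloor \xi_iu\rfloor+\lceil u/\xi_j\rceil=r_iu .
\end{equation}

\begin{defn}
A \emph{necklace} is a word in the letters $\mathtt 1$ and $\mathtt 2$, containing both letters, taken up to rotation. It is \emph{aperiodic} if it is not a proper power of a shorter word. A \emph{run} is a maximal block of cyclically consecutive equal letters, and its \emph{color} is that letter. We write
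$$\nu=[a_1,b_1,\dots,a_n,b_n]\qquad\text{for the necklace}\qquad \mathtt 1^{a_1}\mathtt 2^{b_1}\cdots\mathtt 1^{a_n}\mathtt 2^{b_n},$$
where all $a_k,b_k$ are positive and indices are read modulo $n$. The \emph{weight} of $\nu$ is $\wt(\nu)=(\sum a_k,\sum b_k)$.
\end{defn}

\begin{defn}
The necklace $[a_1,b_1,\dots,a_n,b_n]$ is \emph{admissible} if
\begin{equation}\label{adm}
b_k\le\xi_2\,a_k\qquad\text{and}\qquad a_{k+1}\le\xi_1\,b_k\qquad\text{for all }k\in\ZZ/n\ZZ .
\end{equation}
Let $\mathcal N$ be the set of aperiodic admissible necklaces, and let $\mathcal N(a,b)$ be the subset of those of weight $(a,b)$.
\end{defn}

\begin{rem}
Consider the highest lattice path that starts at the origin and never rises above the line of slope $\xi_i$. This is an infinite maximal Dyck path, and it reaches height $\lfloor\xi_iu\rfloor$ at abscissa $u$. A run of color $i$ and length $u'$ may follow a run of length $u$ exactly when $(u,u')$ is not above this path. Equation (\ref{floor}) expresses the self-similarity of these paths under the reflections. If $r_1=r_2=r$, then $\xi_1=\xi_2$ is the limit of the ratios $c_{n+1}/c_n$, where $c_{n+1}=rc_n-c_{n-1}$ is the sequence that governs the paths in \cite{LS}.
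\end{rem}

The following statement contains Theorem~\ref{introthm}.

\begin{theorem}\label{mainthm}
If $(a,b)\in\ZZ_{\ge0}^2$ is nonzero and is not a real root, then
\begin{equation}\label{maineq}
\mult(a,b)=|\mathcal N(a,b)|.
\end{equation}
\end{theorem}

A \emph{Dyck path} to $(a,b)$ is a lattice path from $(0,0)$ to $(a,b)$, with east steps $\mathtt 1$ and north steps $\mathtt 2$, that does not rise above the segment joining these two points.

\begin{cor}\label{cordyck}
Let $(a,b)$ be a positive imaginary root with $\gcd(a,b)=1$. Then $\mult(a,b)$ is the number of Dyck paths $\mathtt 1^{a_1}\mathtt 2^{b_1}\cdots\mathtt 1^{a_n}\mathtt 2^{b_n}$ to $(a,b)$ such that
$$b_k\le\xi_2a_k\quad(1\le k\le n),\qquad a_{k+1}\le\xi_1b_k\quad(1\le k<n),\qquad a_1\le\xi_1b_n .$$
\end{cor}

\begin{proof}
Every necklace of weight $(a,b)$ is aperiodic. Draw one of its rotations as a lattice path. Each step changes the function $(X,Y)\mapsto bX-aY$ by $b$ modulo $a+b$, so this function takes distinct values at the starting points of the $a+b$ steps. Hence exactly one rotation is a Dyck path, namely the one starting where the function is smallest. It begins with $\mathtt 1$ and ends with $\mathtt 2$, so it has the same runs as the necklace. Now apply Theorem~\ref{mainthm}.
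\end{proof}

Root multiplicities are invariant under $W$. This symmetry can be seen on the necklaces themselves.

\begin{prop}\label{propW}
Let $\sigma_1$ and $\sigma_2$ act on admissible necklaces by the simultaneous replacements
$$\sigma_1:\ a_k\mapsto\lceil b_k/\xi_2\rceil+\lfloor\xi_1b_{k-1}\rfloor-a_k,\qquad
\sigma_2:\ b_k\mapsto\lceil a_{k+1}/\xi_1\rceil+\lfloor\xi_2a_k\rfloor-b_k .$$
This defines an action of $W$ on $\mathcal N$, and $\wt(w\nu)=w\wt(\nu)$ for all $w\in W$ and $\nu\in\mathcal N$.
\end{prop}

\begin{proof}
For fixed $a_1,\dots,a_n$, condition (\ref{adm}) says that
$$\lceil a_{k+1}/\xi_1\rceil\le b_k\le\lfloor\xi_2a_k\rfloor\qquad\text{for all }k.$$
The map $\sigma_2$ reverses each of these intervals of positive integers. It is therefore an involution on admissible sequences. It commutes with cyclic shifts of the index $k$, so it is defined on necklaces and preserves aperiodicity. By (\ref{floor}), it replaces $\sum b_k$ by $r_2\sum a_k-\sum b_k$. The same argument applies to $\sigma_1$. Finally, $\sigma_1^2=\sigma_2^2=1$ are defining relations for $W$.
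\end{proof}

\begin{rem}
By M\"obius inversion, (\ref{maineq}) can also be written as
$$\mult(a,b)=\sum_{d\mid\gcd(a,b)}\frac{\mu(d)}{d}\sum_{n\ge1}\frac1n\sum_{a_1+\cdots+a_n=a/d}\,[y^{b/d}]\prod_{k=1}^n\ \sum_{c=\lceil a_{k+1}/\xi_1\rceil}^{\lfloor\xi_2a_k\rfloor}y^c .$$
Here the $a_k$ are positive, $a_{n+1}=a_1$, and $[y^e]$ extracts the coefficient of $y^e$.
\end{rem}

\begin{exmp}
Let $r_1=r_2=3$, so that $\xi_1=\xi_2=(3+\sqrt5)/2=2.618\ldots$. A run of length $1,2,3$ may be followed by a run of length at most $2,5,7$, respectively.

There are $14$ necklaces of weight $(4,5)$. The admissible ones are
$$\begin{gathered}
{[4,5]},\quad [1,2,3,3],\quad [2,1,2,4],\quad [2,2,2,3],\\
[2,3,1,1,1,1],\quad [2,2,1,2,1,1],\quad [2,2,1,1,1,2],\\
[2,1,1,2,1,2],\quad [1,1,1,1,1,1,1,2],
\end{gathered}$$
so $\mult(4,5)=9$. In each of the other five,
$$[1,1,3,4],\quad [1,3,3,2],\quad [1,4,3,1],\quad [2,1,1,3,1,1],\quad [2,1,1,1,1,3],$$
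a run of length $1$ is followed by a run of length at least $3$. The reflection $\sigma_2$ sends $[1,2,3,3]$ to $[1,2,3,5]$, which has weight $(4,7)=\sigma_2(4,5)$.

There are five Dyck paths to $(4,3)$, with run lengths
$$(4,3),\quad(3,1,1,2),\quad(2,1,2,2),\quad(2,1,1,1,1,1),\quad(3,2,1,1).$$
The first four satisfy all the inequalities of Corollary~\ref{cordyck}. The fifth violates only the last inequality $a_1\le\xi_1b_n$. Thus $\mult(4,3)=4$.
\end{exmp}

\begin{exmp}
Let $(r_1,r_2)=(1,5)$, so that $\xi_1=0.723\ldots$ and $\xi_2=3.618\ldots$. Then
$$\mathcal N(3,7)=\{[3,7],\ [1,3,2,4],\ [1,2,1,2,1,3]\},$$
and $\mult(3,7)=3$.

If $r_1r_2=4$, then $\xi_1\xi_2=1$, and all the inequalities (\ref{adm}) must be equalities. The aperiodic admissible necklaces are then the $[a,b]$ with $b=\xi_2a$. We recover the fact that every imaginary root of $A_1^{(1)}$ and $A_2^{(2)}$ has multiplicity one.
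\end{exmp}

\section{Proofs}

We work in $\ZZ[[x_1,x_2]]$ and put $x^v=x_1^{v_1}x_2^{v_2}$. The \emph{degree} of $v$, or of $x^v$, is $v_1+v_2$. The first definition describes sequences of runs, listed backwards, in which every step violates (\ref{adm}).

\begin{defn}
A \emph{chain of type $i$} is a sequence $\lambda=(\lambda_1,\dots,\lambda_n)$ of positive integers, with $n\ge0$, such that for $1\le k<n$
$$\lambda_k>\xi_i\lambda_{k+1}\ \text{ if $k$ is odd},\qquad \lambda_k>\xi_j\lambda_{k+1}\ \text{ if $k$ is even}.$$
Its \emph{length} is $n$. The parts $\lambda_1,\lambda_3,\dots$ have color $i$, the parts $\lambda_2,\lambda_4,\dots$ have color $j$, and
$$\wt(\lambda)=(\lambda_1+\lambda_3+\cdots)\alpha_i+(\lambda_2+\lambda_4+\cdots)\alpha_j .$$
Let $E_i$ be the sum of $x^{\wt(\lambda)}$ over the chains of type $i$ and even length, including the empty chain. Let $O_i$ be the corresponding sum for odd length, and put $F_i=E_i+O_i$.
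\end{defn}

\begin{defn}
Let $\mathcal K_i=\{v\in\ZZ_{\ge0}^2\mid v_i>\xi_iv_j\}$, and let $R_i$ be the set of power series supported on $\mathcal K_i\cup\{0\}$.
\end{defn}

Since $\mathcal K_i$ is closed under addition, $R_i$ is a subring, and its elements with constant term $1$ are invertible in it. Adding up the inequalities for odd $k$ shows that a nonempty chain of type $i$ has weight in $\mathcal K_i$. Hence $E_i,O_i,F_i\in R_i$.

\begin{lem}\label{lemcone}
If $v\in\mathcal K_j$, then $\sigma_iv\in\mathcal K_i$, and $\sigma_iv$ has larger degree than $v$. In particular, $x^v\mapsto x^{\sigma_iv}$ defines a continuous ring homomorphism $\sigma_i\colon R_j\to R_i$.
\end{lem}

\begin{proof}
The $j$-th coordinate does not change. By (\ref{xirel}) and the inequality $v_j>\xi_jv_i$, the new $i$-th coordinate is
$$r_iv_j-v_i=\xi_iv_j+(v_j/\xi_j-v_i)>\xi_iv_j\ge v_j/\xi_j>v_i .\qedhere$$
\end{proof}

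\begin{defn}
Define vectors $\beta_{i,k}$, for $k\ge1$, by $\beta_{i,1}=\alpha_i$ and $\beta_{i,k+1}=\sigma_i\beta_{j,k}$. Put
$$P_i=\prod_{k\ge1}\bigl(1-x^{\beta_{i,k}}\bigr),\qquad
\Theta_i=\sum_{n\ge1}(-1)^{n-1}x^{\beta_{i,1}+\cdots+\beta_{i,n}} .$$
\end{defn}

By Lemma~\ref{lemcone}, $\beta_{i,k}$ lies in $\mathcal K_i$ and has degree at least $k$. So $P_i$ and $\Theta_i$ belong to $R_i$, and the definitions give
\begin{equation}\label{PTheta}
P_i=(1-x_i)\,\sigma_i(P_j),\qquad \Theta_i=x_i\bigl(1-\sigma_i(\Theta_j)\bigr).
\end{equation}

The theorem rests on the next three lemmas.

\begin{lem}\label{lemdet}
We have
$$\prod_{\nu\in\mathcal N}\bigl(1-x^{\wt(\nu)}\bigr)=E_1E_2-O_1O_2 .$$
\end{lem}

\begin{lem}\label{lemrec}
For $i=1,2$,
$$F_i=\frac{1}{1-x_i}\,\sigma_i(F_j)\qquad\text{and}\qquad O_i=\frac{x_i}{1-x_i}\,\sigma_i(E_j).$$
\end{lem}

\begin{lem}\label{lemeval}
For $i=1,2$,
$$F_i=\frac1{P_i},\qquad O_i=\frac{\Theta_i}{P_i},\qquad E_i=\frac{1-\Theta_i}{P_i}.$$
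\end{lem}

Lemmas~\ref{lemdet} and \ref{lemrec} are proved separately, and Lemma~\ref{lemeval} follows from Lemma~\ref{lemrec}. We first derive the theorem from them.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The Cartan matrix is symmetrizable, so the denominator identity \cite[\S10.4]{K} holds:
\begin{equation}\label{denom}
\prod_{\alpha>0}(1-x^\alpha)^{\mult(\alpha)}=\sum_{w\in W}(-1)^{\ell(w)}x^{\rho-w\rho}.
\end{equation}
Here the product runs over the positive roots, $\ell$ is the length function, and $\rho$ satisfies $\rho-\sigma_i\rho=\alpha_i$ for $i=1,2$.

Each $w\ne1$ has a unique reduced expression $\sigma_i\sigma_j\sigma_i\cdots$, say with $n$ factors. From $\rho-\sigma_iw'\rho=\alpha_i+\sigma_i(\rho-w'\rho)$ we obtain, by induction on $n$,
$$\rho-w\rho=\beta_{i,1}+\cdots+\beta_{i,n}.$$
The right-hand side of (\ref{denom}) is therefore $1-\Theta_1-\Theta_2$. The vectors $\beta_{i,k}$ list the positive real roots, each exactly once, and real roots have multiplicity one \cite[Chapter 5]{K}. So the real roots contribute $P_1P_2$ to the left-hand side of (\ref{denom}). Dividing by this factor and applying Lemmas~\ref{lemeval} and \ref{lemdet}, we get
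$$\begin{aligned}
\prod_{\alpha>0\text{ imaginary}}(1-x^\alpha)^{\mult(\alpha)}
&=\frac{(1-\Theta_1)(1-\Theta_2)-\Theta_1\Theta_2}{P_1P_2}\\
&=E_1E_2-O_1O_2\\
&=\prod_{v\ne0}(1-x^v)^{|\mathcal N(v)|}.
\end{aligned}$$
The exponents $e_v$ in a product $\prod_{v\neq0}(1-x^v)^{e_v}$ are determined by the product, by induction on the degree of $v$. Comparing exponents gives (\ref{maineq}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemdet}]
Fix $N\ge1$. It suffices to prove the identity modulo terms of degree greater than $N$, so we may ignore runs and parts larger than $N$.

Let $I=\{1,2\}\times\{1,\dots,N\}$. We regard $p=(i,u)\in I$ as a run of color $i$ and length $u$, and we put $x^p=x_i^u$. Define two $I\times I$ matrices by
$$J_{pq}=\begin{cases}x^q&\text{if $p$ and $q$ have different colors,}\\0&\text{otherwise,}\end{cases}$$
$$G_{pq}=\begin{cases}x^q&\text{if $p=(j,u)$ and $q=(i,u')$ with $u'>\xi_iu$,}\\0&\text{otherwise.}\end{cases}$$
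Then $T=J-G$ is the weighted adjacency matrix of the directed graph on $I$ that has an arrow $p\to q$ whenever (\ref{adm}) allows the run $q$ to follow the run $p$.

Up to rotation, the aperiodic closed walks in this graph are the elements of $\mathcal N$ with all runs of length at most $N$. Every closed walk is a power of an aperiodic one. If $\nu\in\mathcal N$ has $e$ runs, then its $d$-th power contributes $e\,x^{d\wt(\nu)}$ to $\operatorname{tr}(T^{de})$. This gives the standard product formula (compare \cite{BL})
\begin{equation}\label{zeta}
\det(1-T)=\exp\Bigl(-\sum_{n\ge1}\frac{\operatorname{tr}(T^n)}{n}\Bigr)=\prod_{\nu}\bigl(1-x^{\wt(\nu)}\bigr),
\end{equation}
where $\nu$ runs over these elements of $\mathcal N$.

We now compute the same determinant by inclusion--exclusion. Since $\xi_1\xi_2\ge1$, two consecutive steps along nonzero entries of $G$ strictly increase the length of a run. Thus $G$ is nilpotent, and $\det(1+G)=1$. Moreover $J=CD$, where $C$ is the $I\times2$ matrix and $D$ is the $2\times I$ matrix given by
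$$C_{pk}=\begin{cases}1&\text{if $p$ does not have color $k$,}\\0&\text{otherwise,}\end{cases}\qquad
D_{kq}=\begin{cases}x^q&\text{if $q$ has color $k$,}\\0&\text{otherwise.}\end{cases}$$
By Sylvester's determinant identity,
$$\det(1-T)=\det(1+G-CD)=\det(1-M),\qquad\text{where } M=D(1+G)^{-1}C$$
is a $2\times2$ matrix. Expanding $(1+G)^{-1}$, we find
$$M_{ik}=\sum_{n\ge1}(-1)^{n-1}\sum_{(p_1,\dots,p_n)}x^{p_1}\cdots x^{p_n}.$$
The inner sum is over the sequences in which $p_1$ has color $i$, the run $p_n$ does not have color $k$, and $G_{p_lp_{l+1}}\ne0$ for $1\le l<n$. Read backwards, such a sequence is a chain whose type is the color of $p_n$.

If $k=i$, these are the nonempty chains of type $j$ and even length, so $M_{ii}=-(E_j-1)$. If $k=j$, they are the chains of type $i$ and odd length, so $M_{ij}=O_i$. Both equalities hold modulo terms of degree greater than $N$, and therefore so does
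$$\det(1-T)=\det\begin{pmatrix}E_2&-O_1\\-O_2&E_1\end{pmatrix}=E_1E_2-O_1O_2 .$$
Together with (\ref{zeta}), this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemrec}]
Put $L(0)=U(0)=0$ and, for $u\ge1$,
$$L(u)=\lfloor\xi_iu\rfloor+1,\qquad U(u)=\lceil u/\xi_j\rceil-1 .$$
For an integer $c$ and $u\ge1$, the inequality $c>\xi_iu$ is equivalent to $c\ge L(u)$, and $u>\xi_jc$ is equivalent to $c\le U(u)$. By (\ref{floor}),
\begin{equation}\label{LU}
L(u)+U(u)=r_iu\qquad\text{for all }u\ge0 .
\end{equation}

Fix positive integers $u_1,\dots,u_p$, with $p\ge0$, and set $u_{p+1}=0$. The chains of type $j$ whose parts of color $j$ are $u_1,\dots,u_p$ are exactly the sequences
$$\lambda=(u_1,c_1,\dots,u_p,c_p),\qquad L(u_{k+1})\le c_k\le U(u_k)\quad(1\le k\le p),$$
where a final entry $0$ is omitted. With the same convention, the chains of type $i$ with these parts of color $j$ are exactly the sequences
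$$\lambda'=(c'_0,u_1,c'_1,\dots,u_p,c'_p)$$
with
$$c_0'\ge L(u_1),\qquad L(u_{k+1})\le c'_k\le U(u_k)\quad(1\le k\le p).$$
Given $\lambda$ and an integer $t\ge0$, define $\lambda'$ by
\begin{equation}\label{toggle}
c'_0=L(u_1)+t,\qquad c'_k=L(u_{k+1})+U(u_k)-c_k\quad(1\le k\le p).
\end{equation}
The second formula reverses the interval in which $c_k$ lies. Letting $u_1,\dots,u_p$ vary, we obtain a bijection from the pairs $(\lambda,t)$, with $\lambda$ a chain of type $j$, onto the chains $\lambda'$ of type $i$. By (\ref{LU}),
$$\sum_{k=0}^pc'_k=t+r_i\sum_{k=1}^pu_k-\sum_{k=1}^pc_k ,$$
that is, $\wt(\lambda')=\sigma_i\wt(\lambda)+t\alpha_i$. Summing over all pairs $(\lambda,t)$ gives the first identity.

For the second identity, we restrict to chains $\lambda$ of even length. We apply (\ref{toggle}) and then add $1$ to the last entry $c'_p$.

Suppose that $p\ge1$. Then $\lambda$ has even length exactly when $1\le c_p\le U(u_p)$, and $\lambda'$ has odd length exactly when $1\le c'_p\le U(u_p)$. The modified rule reads $c'_p=U(u_p)+1-c_p$, and it reverses this interval. If $p=0$, then $\lambda$ is empty and $\lambda'=(t+1)$, which runs through all chains of length one.

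So the modified rule is a bijection from the pairs $(\lambda,t)$, with $\lambda$ of type $j$ and even length, onto the chains $\lambda'$ of type $i$ and odd length. It satisfies $\wt(\lambda')=\sigma_i\wt(\lambda)+(t+1)\alpha_i$. Summing over all pairs gives the second identity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemeval}]
We use the following observation twice. Suppose that $Z_1\in R_1$ and $Z_2\in R_2$ have constant term zero, and that
$$Z_i=h_i\,\sigma_i(Z_j)\qquad(i=1,2)$$
for some power series $h_1,h_2$. Then $Z_1=Z_2=0$. Otherwise, let $d$ be the least degree of a monomial occurring in $Z_1$ or $Z_2$. By Lemma~\ref{lemcone}, both right-hand sides involve only monomials of degree greater than $d$, which is a contradiction.

First take $Z_i=F_i-1/P_i$. Lemma~\ref{lemrec} and (\ref{PTheta}) give $Z_i=\sigma_i(Z_j)/(1-x_i)$. Hence $F_i=1/P_i$.

Next take $Z_i=O_i-\Theta_i/P_i$. We now know that $E_j=1/P_j-O_j$, so Lemma~\ref{lemrec} and (\ref{PTheta}) give
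$$O_i=\frac{x_i}{1-x_i}\,\sigma_i\Bigl(\frac1{P_j}-O_j\Bigr),\qquad
\frac{\Theta_i}{P_i}=\frac{x_i}{1-x_i}\,\sigma_i\Bigl(\frac1{P_j}-\frac{\Theta_j}{P_j}\Bigr).$$
Subtracting, we get $Z_i=-x_i\,\sigma_i(Z_j)/(1-x_i)$. Hence $O_i=\Theta_i/P_i$, and the formula for $E_i=F_i-O_i$ follows.
\end{proof}

\begin{thebibliography}{BME}

\bibitem[BKT]{BKT} P. Baumann, J. Kamnitzer and P. Tingley, Affine Mirkovi\'c--Vilonen polytopes, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 120 (2014), 113--205.

\bibitem[BM]{BM} S. Berman and R. V. Moody, Lie algebra multiplicities, \emph{Proc. Amer. Math. Soc.} 76 (1979), 223--228.

\bibitem[BME]{BME} M. Bousquet-M\'elou and K. Eriksson, Lecture hall partitions II, \emph{Ramanujan J.} 1 (1997), 165--185.

\bibitem[BL]{BL} R. Bowen and O. E. Lanford III, Zeta functions of restrictions of the shift transformation, \emph{Proc. Sympos. Pure Math.} 14 (1970), 43--49.

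\bibitem[CFL]{CFL} L. Carbone, W. Freyn and K.-H. Lee, Dimensions of imaginary root spaces of hyperbolic Kac--Moody algebras, \emph{Contemp. Math.} 623 (2014), 23--40.

\bibitem[F]{F} A. J. Feingold, A hyperbolic GCM Lie algebra and the Fibonacci numbers, \emph{Proc. Amer. Math. Soc.} 80 (1980), 379--385.

\bibitem[GJ]{GJ} I. P. Goulden and D. M. Jackson, An inversion theorem for cluster decompositions of sequences with distinguished subsequences, \emph{J. London Math. Soc. (2)} 20 (1979), 567--576.

\bibitem[K]{K} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KLL]{KLL} S.-J. Kang, K.-H. Lee and K. Lee, A combinatorial approach to root multiplicities of rank 2 hyperbolic Kac--Moody algebras, \emph{Comm. Algebra} 45 (2017), 4785--4800.

\bibitem[KM]{KM} S.-J. Kang and D. J. Melville, Rank 2 symmetric hyperbolic Kac--Moody algebras, \emph{Nagoya Math. J.} 140 (1995), 41--75.

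\bibitem[LR]{LR} P. Lalonde and A. Ram, Standard Lyndon bases of Lie algebras and enveloping algebras, \emph{Trans. Amer. Math. Soc.} 347 (1995), 1821--1830.

\bibitem[LS]{LS} K. Lee and R. Schiffler, Proof of a positivity conjecture of M. Kontsevich on non-commutative cluster variables, \emph{Compos. Math.} 148 (2012), 1821--1832.

\bibitem[LM]{LM} J. Lepowsky and R. V. Moody, Hyperbolic Lie algebras and quasi-regular cusps on Hilbert modular surfaces, \emph{Math. Ann.} 245 (1979), 63--88.

\bibitem[T]{T} P. Tingley, A quiver variety approach to root multiplicities, \emph{Algebr. Comb.} 4 (2021), 163--174.

\end{thebibliography}

\end{document}
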